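\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\B{{\mathfrak B}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Integral multiples in families of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is expected that there is an absolute constant $M$ such that $MP$
is never integral, for any non-torsion point $P$ on a minimal
Weierstrass equation over $\Q$. We prove this, with $M=720$, for all
curves whose $j$-invariant has a cube as its denominator, and there is
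a similar result for each higher power. Over a number field we show
that, in the whole of such a class of curves, only finitely many pairs
$(E,P)$ have $MP$ an $S$-integral point, and we bound their number in
terms of $|S|$. Nothing is assumed about the rank, the Szpiro ratio or
the number of bad primes. A uniform theorem on primitive divisors
follows.
\end{abstract}

\maketitle

Take an elliptic curve $E$ over $\Q$, with a minimal equation
\begin{equation}\label{weier}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6.
\end{equation}
For a point $P\in E(\Q)$ of infinite order, write $x(P)=A_P/B_P^2$ in
lowest terms with $B_P>0$. Siegel's Theorem shows that the sequence
$P,2P,3P,\dots$ eventually leaves the set of integral points, but it
does not say how soon. The problem studied here is whether this happens
within a number of steps that is independent of $E$ and $P$. Since
$B_{nP}$ divides $B_{MP}$ when $n$ divides $M$, it is equivalent to ask
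for a single integer $M\ge1$ such that
\begin{equation}\label{question}
B_{MP}>1
\end{equation}
for all $E$ and $P$. This is a basic case of the rank-one form of
Lang's conjecture on integral points (see \cite{lang}, \cite{ingram}).
It may be regarded as a version, for points of infinite order, of the
uniform boundedness of torsion.

We do not prove (\ref{question}) for every curve. We prove it under a
congruence condition on the Tamagawa numbers, which leaves both their
size and the number of bad primes unrestricted.

\begin{theorem}\label{rational}
Let $\ell\ge3$ be an integer and put $m=\lcm(12,\ell)$. Suppose that
every Tamagawa number of $E/\Q$ exceeding $4$ is a multiple of $\ell$;
this holds if the denominator of $j(E)$ is an $\ell$-th power. Then,
for every $P\in E(\Q)$ of infinite order, at least one of the points
$3mP$, $4mP$, $5mP$ is not integral. In particular (\ref{question})
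holds with $M=60m$.
\end{theorem}

The proof turns a counterexample into a solution of Fermat's equation.
Over a number field, or with a set of primes inverted, one meets
twisted Fermat equations instead. These can have solutions, and the
conclusion becomes a finiteness statement for the whole class of curves.

Let $K$ be a number field and $E$ an elliptic curve over $K$. A prime
$v$ of $K$ is identified with its valuation, normalized to have image
$\Z$, and $c_v$ is the Tamagawa number of $E$ at $v$. For a non-zero
point $P\in E(K)$ put
$$
b_v(P)=\max\{0,-\tfrac12v(x(P))\},
$$
computed on an equation which is minimal at $v$. The ideal $\B_P$ with
these valuations takes the place of $B_P$. For a finite set $S$ of
primes, $P$ is called {\em $S$-integral} if $b_v(P)=0$ for all
$v\notin S$. Finally, put
$$
T_\ell(E)=\{v: c_v>4 \text{ and } \ell\nmid c_v\}.
$$

\begin{theorem}\label{main}
For each integer $\ell\ge3$ there is a positive integer $M=M(\ell)$,
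and for each number field $K$ a constant $C=C(K,\ell)$, with the
following property. Let $S$ be a finite set of primes of $K$. Consider
all pairs $(E,P)$, up to $K$-isomorphism, where $E/K$ satisfies
$T_\ell(E)\subset S$ and $P\in E(K)$ has infinite order. For all but
at most
\begin{equation}\label{count}
C^{1+|S|}
\end{equation}
of these pairs, there is a prime $v\notin S$ with
\begin{equation}\label{newprime}
b_v(P)=0\qquad\text{and}\qquad \ell\nmid b_v(MP).
\end{equation}
In particular, $MP$ is $S$-integral for at most $C^{1+|S|}$ pairs. If
$\ell$ is $4$ or a prime greater than $3$, one may take
$M=420\lcm(12,\ell)$.
\end{theorem}

The curve varies in Theorem \ref{main}: the bound (\ref{count}) counts
the exceptions on all the curves together. So, for a given $S$, all but
finitely many of these curves have no $S$-integral point of infinite
order in the finite-index subgroup $ME(K)$, whatever their rank.

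\begin{example}\label{hesse}
For $t\in K$ with $t^3\ne1$, the Hesse cubic
$$
X^3+Y^3+Z^3=3tXYZ,
$$
with origin $(1:-1:0)$, has $j$-invariant $(3t(t^3+8)/(t^3-1))^3$.
Hence $T_3(E)$ is empty for every member of the pencil and for every
twist of one. If $K=\Q$ and $t=a/b$ in lowest terms, then
$c_p=3\ord_p(b)$ for each prime $p>3$ dividing $b$. So there can be
arbitrarily many Tamagawa numbers of arbitrarily large size.
Nevertheless, by Theorem \ref{rational}, $720P$ is never integral on
the minimal equation.
\end{example}

\begin{example}
By Tate's parametrization, every prime in $T_\ell(E)$ ramifies in
$K(E[\ell])$. Thus one set $S$ serves for all curves with a given
mod~$\ell$ Galois representation. For $\ell=3,4,5$, every curve belongs
to an infinite non-isotrivial family of this kind.
\end{example}

Because (\ref{count}) involves only the size of $S$, there is a
consequence for every elliptic curve. Write $t(E)=|T_3(E)|$.

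\begin{theorem}\label{everycurve}
There is an absolute positive integer $M$, and for each number field $K$
a constant $C$, such that the following hold for every elliptic curve
$E/K$.
\begin{enumerate}
\item[(a)] For every finite set $S$ of primes, $ME(K)$ contains at most
$C^{1+|S|+t(E)}$ $S$-integral points of infinite order.
\item[(b)] For every $P\in E(K)$ of infinite order, all but at most
$C^{1+t(E)}$ terms of the sequence $\B_{MP},\B_{M^2P},\B_{M^3P},\dots$
have a prime factor which divides no earlier term.
\end{enumerate}
\end{theorem}

\subsection{Earlier Bounds}
Lang \cite{lang} conjectured that the number of integral points on a
minimal equation is bounded in terms of the rank. Silverman
\cite{silsiegel} proved such a bound with an extra dependence on the
number of primes in the denominator of $j(E)$. Hindry and Silverman
\cite{hs} proved one with an extra dependence on the Szpiro ratio, and
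their work shows that Szpiro's Conjecture implies (\ref{question}).
Ingram \cite{ingram} showed that $nP$ is integral for at most one $n$
beyond a bound depending on the Tamagawa numbers, and Stange
\cite{stange} replaced these by the ratio of the height of $E$ to the
canonical height of $P$. For the curves in Example \ref{hesse}, the
number of bad primes and the Tamagawa numbers are unbounded, and we
know of no bound for either of the two ratios.

Recently Amoyal \cite{amoyal} has obtained bounds of the shape
predicted by Lang for certain families, including the Legendre family.
Those bounds count the integral points on one curve at a time, and they
involve the rank. Abramovich \cite{abramovich} gave a bound free of the
rank for stably integral points, assuming the Lang--Vojta Conjecture.
Theorem \ref{everycurve}(a) is unconditional and free of the rank, but
it concerns only the subgroup $ME(K)$. For uniform estimates on
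primitive divisors in families of twists, and in general under the
$abc$ Conjecture, see Ingram and Silverman \cite{is}.

Several ideas in the proofs have precedents. Hellegouarch
\cite{hellegouarch} related torsion points to Fermat's equation. The
use of Faltings' Theorem on coverings to control perfect powers is due
to Darmon and Granville \cite{dg}. On a fixed elliptic curve, Everest,
Reynolds and Stevens \cite{ers} treated perfect power denominators by
passing through a three-term identity to finitely many twisted Fermat
curves, and we take that step too. Here the identity is formed from
multiples of the point, and the Tamagawa numbers supply the powers at
the bad primes. As a result the Fermat curves do not depend on $E$. The
result nearest in spirit is R.~Zhang's proof \cite{zhang} of uniform
boundedness for periodic points of $z^d+c$ with $d\ge4$, which is also
unconditional over a whole one-parameter family.

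Section \ref{secrational} contains a local congruence and deduces
Theorem \ref{rational} from it. Section \ref{secmain} combines the
congruence with R\'emond's quantitative form of the Mordell--Lang
Conjecture to prove Theorem \ref{main}. The case $\ell=3$ needs a
surface in place of the Fermat curve. Theorem \ref{everycurve} is
deduced in Section \ref{seclast}.

\section{Proof of Theorem \ref{rational}}\label{secrational}

Fix a prime $v$ of $K$ and an equation for $E$ which is minimal at $v$,
with discriminant $\Delta$. Let $E_0(K_v)$ be the group of points with
non-singular reduction, which has index $c_v$ in $E(K_v)$. By the
theorem of Kodaira and N\'eron, $c_v>4$ only if the reduction is split
multiplicative, and then $c_v=v(\Delta)=-v(j(E))$. For a point $Q$ of
infinite order and $n\ge1$, the theory of the formal group gives
\begin{equation}\label{formal}
b_v(nQ)\ge b_v(Q),\quad\text{with equality if $b_v(Q)>0$ and $v(n)=0$.}
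\end{equation}
These facts are in \cite[Chapters IV and VII]{aec}.

Let $h_v$ be the N\'eron local height, with the constant $v(\Delta)/12$
subtracted. We use three standard properties; see \cite[Chapter VI,
Theorems 4.1 and 4.2, and Exercise 6.3]{ataec}. First, if $Q$, $Q'$ and
$Q\pm Q'$ are non-zero, then
\begin{equation}\label{parallelogram}
v(x(Q)-x(Q'))=h_v(Q+Q')+h_v(Q-Q')-2h_v(Q)-2h_v(Q').
\end{equation}
Second, $h_v=b_v$ on $E_0(K_v)$. Third, suppose the reduction is split
multiplicative and write $N=c_v$. Tate's parametrization gives a
homomorphism $E(K_v)\to\Z/N\Z$ with kernel $E_0(K_v)$. If $Q$ maps to
the class of the integer $a$, then
\begin{equation}\label{tateheight}
h_v(Q)=b_v(Q)+\phi(a),
\end{equation}
where $\phi$ has period $N$ and $\phi(a)=a(a-N)/(2N)$ for $0\le a<N$.

\begin{lemma}\label{local}
Let $m=\lcm(12,\ell)$ and suppose $v\notin T_\ell(E)$. If $Q$ and $Q'$
lie in $mE(K_v)$, and $Q$, $Q'$, $Q\pm Q'$ are non-zero, then modulo
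$\ell$ we have
$$
v(x(Q)-x(Q'))\equiv b_v(Q+Q')+b_v(Q-Q')-2b_v(Q)-2b_v(Q').
$$
\end{lemma}

\begin{proof}
If $c_v\le4$ then $c_v$ divides $m$, so all four points lie in
$E_0(K_v)$. In that case (\ref{parallelogram}) gives equality.

Otherwise the reduction is split multiplicative and $\ell$ divides
$N=c_v$. For $a\in\Z$ and $k=\lfloor a/N\rfloor$,
$$
\phi(a)=\frac{(a-kN)(a-kN-N)}{2N}
=\frac{a^2}{2N}-\frac a2-ka+\frac{k(k+1)}2N.
$$
Hence, whenever $\ell$ divides $a$,
\begin{equation}\label{phimod}
\phi(a)\in\frac{a^2}{2N}-\frac a2+\ell\Z.
\end{equation}
Since $\ell$ divides $m$, the images of $Q$ and $Q'$ in $\Z/N\Z$ are
represented by multiples $a$ and $a'$ of $\ell$. Apply (\ref{phimod})
to $a$, $a'$ and $a\pm a'$. The quadratic terms cancel, and we find
$$
\phi(a+a')+\phi(a-a')-2\phi(a)-2\phi(a')\in a'+\ell\Z=\ell\Z.
$$
The lemma now follows from (\ref{parallelogram}) and (\ref{tateheight}).
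\end{proof}

Now take $E$ and $P$ as in Theorem \ref{rational}, so that $T_\ell(E)$
is empty. Put $R=mP$ and $x_i=x(iR)$. Suppose that $3R$, $4R$ and $5R$
are all integral. By (\ref{formal}), so are $R$ and $2R$. For
$1\le i<k\le3$ the indices $i$, $k$ and $k\pm i$ lie between $1$ and
$5$, so Lemma \ref{local} shows that $\ord_p(x_i-x_k)$ is a multiple of
$\ell$ for every prime $p$. Also $x_i\ne x_k$, because $R$ has infinite
order. Thus each bracket in
$$
(x_1-x_2)+(x_2-x_3)+(x_3-x_1)=0
$$
is, up to sign, the $\ell$-th power of a positive integer. After
rearranging, this is a solution of $X^\ell+Y^\ell=Z^\ell$ in positive
integers. There is none, by the theorems of Euler and Fermat for
$\ell=3,4$, and of Wiles \cite{wiles} in general. The last assertion of
the theorem follows from (\ref{formal}).
\hfill$\square$

\section{Proof of Theorem \ref{main}}\label{secmain}

\begin{definition}
Given $\ell$, $M$ and $S$, a pair $(E,P)$ as in Theorem \ref{main} is
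{\em exceptional} if no prime $v\notin S$ satisfies (\ref{newprime}).
\end{definition}

A pair which is exceptional for $\ell$ is exceptional for every divisor
of $\ell$. So we assume from now on that $\ell$ is $4$ or an odd prime,
and we write $p$ for the prime dividing it. As before
$m=\lcm(12,\ell)$. The integer $M$ will be a multiple of $420m$
depending only on $\ell$. An exceptional pair remains exceptional when
$S$ is enlarged. Hence, at the cost of increasing $C$, we may assume
that $S$ contains all primes dividing $M$. The constants $C_1,C_2,\dots$
below depend only on $K$ and $\ell$.

\subsection{Two Invariants}\label{invariants}

Let $R$ be a point on an elliptic curve $E$ over a field of
characteristic zero, such that the coordinates $x_i=x(iR)$, for
$1\le i\le4$, are finite and distinct. Define
\begin{equation}\label{lambdamu}
\lambda=\frac{x_3-x_1}{x_2-x_1},\qquad \mu=\frac{x_4-x_1}{x_2-x_1}.
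\end{equation}
A change of Weierstrass equation acts on $x$ by an affine map, so these
depend only on the pair $(E,R)$. The point $(\lambda,\mu)$ lies in the
open subset $U$ of the plane on which none of
\begin{equation}\label{five}
\lambda,\qquad 1-\lambda,\qquad \mu,\qquad 1-\mu,\qquad \lambda-\mu
\end{equation}
vanishes.

\begin{lemma}\label{normalform}
The point $(\lambda,\mu)$ determines the pair $(E,R)$ up to isomorphism
over the ground field.
\end{lemma}

\begin{proof}
Since $R$, $2R$ and $3R$ are non-zero, the pair can be put in Tate's
normal form (see \cite{kubert}):
\begin{equation}\label{tateform}
y^2+(1-\gamma)xy-\beta y=x^3-\beta x^2,\qquad R=(0,0).
\end{equation}
The group law gives $x_2=\beta$, $x_3=\gamma$ and
$x_4=\beta(\beta-\gamma)/\gamma^2$. So $\lambda=\gamma/\beta$ and
$\mu=(\beta-\gamma)/\gamma^2$, and therefore
\begin{equation}\label{inverse}
\gamma=\frac{1-\lambda}{\lambda\mu},\qquad
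\beta=\frac{1-\lambda}{\lambda^2\mu}.
\end{equation}
\end{proof}

Let $U_0$ be the open subset of $U$ on which the curve given by
(\ref{tateform}) and (\ref{inverse}) is non-singular. Its points are
exactly those which arise from pairs $(E,R)$. The $j$-invariant defines
a regular function $J$ on $U_0$.

Write $K(S,\ell)$ for the group of classes in $K^*/(K^*)^\ell$ whose
valuation is divisible by $\ell$ at every prime outside $S$. The unit
theorem and the finiteness of the class group give
\begin{equation}\label{selmer}
|K(S,\ell)|\le C_1^{1+|S|}.
\end{equation}

\begin{lemma}\label{powers}
Let $(E,P)$ be exceptional, and let $k$ be a positive integer such that
$420mk$ divides $M$. Then the five numbers (\ref{five}) attached to the
point $R=mkP$ have their classes in $K(S,\ell)$.
\end{lemma}

\begin{proof}
Let $v\notin S$, so that $v(M)=0$ and $v\notin T_\ell(E)$. We claim that
$$
b_v(nP)\equiv b_v(P)\pmod\ell\qquad\text{for every divisor $n$ of $M$.}
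$$
If $b_v(P)>0$, this follows at once from (\ref{formal}). If $b_v(P)=0$,
then $\ell$ divides $b_v(MP)$ because the pair is exceptional. By
(\ref{formal}), each $b_v(nP)$ is either $0$ or $b_v(MP)$, and the
claim holds again.

The claim applies to the points $iR$ with $1\le i\le7$, since each such
$i$ divides $420$. So Lemma \ref{local} gives, on an equation minimal
at $v$,
$$
v(x_i-x_{i'})\equiv-2b_v(P)\pmod\ell\qquad(1\le i<i'\le4).
$$
The right-hand side is the same for all $i$ and $i'$. Each number in
(\ref{five}) is, up to sign, a ratio of two of these differences, so
its valuation is divisible by $\ell$.
\end{proof}

\subsection{Counting Points}\label{counting}

We use the following quantitative version of Faltings' theorems, due to
R\'emond \cite{remond}.

\begin{proposition}\label{remond}
Let $X$ be a closed subvariety of an abelian variety $A$ over
$\overline\Q$. There is a constant $c=c(A,X)$ such that, for every
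subgroup $\Gamma$ of $A(\overline\Q)$ of finite rank $r$, the set
$X\cap\Gamma$ is covered by at most $c^{1+r}$ translates of abelian
subvarieties, each translate being contained in $X$.
\end{proposition}

Let $F$ be the projective Fermat curve with affine equation
$u^\ell+w^\ell=1$. If $\ell\ge4$, let $A$ be its Jacobian, and embed $F$
in $A$ using the point $(1,0)$. If $\ell=3$, regard $F$ as an elliptic
curve over $\Q$ and let $A=F^3$. In both cases put
$K'=K(\zeta_\ell,A[p])$, where $\zeta_\ell$ is a primitive $\ell$-th
root of unity. Let $\mathcal L$ be the set of fields obtained from $K'$
by adjoining the $\ell$-th roots of five elements of $K^*$ whose
classes lie in $K(S,\ell)$. By (\ref{selmer}),
\begin{equation}\label{fields}
|\mathcal L|\le C_1^{5(1+|S|)}.
\end{equation}

\begin{lemma}\label{rank}
For every $L\in\mathcal L$, the rank of $A(L)$ is at most $C_2(1+|S|)$.
\end{lemma}

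\begin{proof}
Let $\Sigma$ consist of the infinite places of $K'$, together with the
primes above $S$, above $p$, and of bad reduction for $A$. Let $\Omega$
be the maximal pro-$p$ extension of $K'$ unramified outside $\Sigma$,
and let $G$ be its Galois group. Kummer theory identifies the group of
continuous homomorphisms $G\to\Z/p\Z$ with $K'(\Sigma,p)$. The
dimension $d$ of this space is at most $|\Sigma|$ plus the $p$-rank of
the class group of $K'$, so $d\le C_3(1+|S|)$. By the Burnside basis
theorem, $G$ is topologically generated by $d$ elements.

The extension $L/K'$ is abelian, unramified outside $\Sigma$, and of
degree dividing $\ell^5$. So it corresponds to an open subgroup $H$ of
$G$ of index at most $\ell^5$, and $H$ is topologically generated by at
most $\ell^5d$ elements. The field generated over $L$ by all
$p$-division points of points of $A(L)$ is abelian of exponent dividing
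$p$ over $L$, and unramified outside $\Sigma$ (see \cite[Section
C.1]{hsbook}). It is Galois over $K'$, so it lies in $\Omega$. The
Kummer pairing therefore embeds $A(L)/pA(L)$ in $\Hom(H,A[p])$. Hence
the rank of $A(L)$ is at most $2\ell^5d\dim A$.
\end{proof}

\subsection{The Case $\ell\ge4$}

Take $M=420m$. The curve $F$ has genus at least $3$, so it contains no
translate of a non-zero abelian subvariety. By Proposition \ref{remond}
and Lemma \ref{rank},
$$
|F(L)|\le C_4^{1+|S|}\qquad\text{for every }L\in\mathcal L.
$$

Let $(E,P)$ be exceptional and let $(\lambda,\mu)$ be attached to
$R=mP$. By Lemma \ref{powers}, some $L\in\mathcal L$ contains the
$\ell$-th roots of all the numbers (\ref{five}). So $\lambda$ and $\mu$
are both values of the function $u^\ell$ on $F(L)$. With
(\ref{fields}), this leaves at most $C_5^{1+|S|}$ possibilities for
$(\lambda,\mu)$. By Lemma \ref{normalform}, the same bound holds for
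the isomorphism class of $(E,R)$. Each $R$ arises from at most $m^2$
points $P$, and the theorem follows in this case.

\subsection{The Case $\ell=3$}\label{cubic}

Now $m=12$, and $F(L)$ may be infinite. We make use of the fifth number
in (\ref{five}), which has played no part so far. Write $(u_i,w_i)$ for
the coordinates on the $i$-th factor of $A=F^3$. Let $V$ be the set of
points of $A$ at which all six coordinates are finite and non-zero, and
\begin{equation}\label{surface}
u_1u_3=u_2.
\end{equation}
Let $X$ be the closure of $V$ in $A$. Define $\pi:V\to U$ by
$\lambda=u_1^3$ and $\mu=u_2^3$. Then
$$
1-\lambda=w_1^3,\qquad 1-\mu=w_2^3,\qquad \lambda-\mu=(u_1w_3)^3.
$$
So $V$ is the \'etale covering of $U$ obtained by extracting cube roots
of the five functions (\ref{five}). It is an open part of one of the
surfaces studied by Hirzebruch \cite{hirzebruch}. The five functions
are multiplicatively independent modulo cubes in $\C(\lambda,\mu)$.
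Hence $V$ is a smooth irreducible surface, and $\pi$ is Galois over
$\C$ with group $(\Z/3\Z)^5$.

\begin{lemma}\label{special}
The surface $X$ contains only finitely many translates of non-zero
abelian subvarieties of $A$, and they are all curves.
\end{lemma}

\begin{proof}
We use the theorem of Ueno and Kawamata \cite{kawamata}: if an
irreducible subvariety of a complex abelian variety has finite
stabilizer, then the union of the positive-dimensional translates of
abelian subvarieties which it contains is a proper closed subset. So it
is enough to show that $X$ has finite stabilizer.

If it does not, some non-zero invariant vector field $\xi$ on $A$ is
tangent to $V$. The differential $du/w^2$ on $F$ is invariant, so
$\xi(u_i)=e_iw_i^2$ for constants $e_i$ which are not all zero. Taking
the logarithmic derivative of (\ref{surface}) gives
$$
e_1\frac{w_1^2}{u_1}-e_2\frac{w_2^2}{u_2}+e_3\frac{w_3^2}{u_3}=0
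\qquad\text{on }V.
$$
Multiplying a single $w_i$ by $\zeta_3$ is an automorphism of $V$. It
multiplies the $i$-th term by $\zeta_3^2$ and fixes the other two.
Hence every $e_i$ is zero, which is a contradiction.
\end{proof}

Let $Z$ be the union of the curves in Lemma \ref{special}. The next
lemma will allow us to avoid $Z$ by passing to a bounded multiple of
the point.

\begin{lemma}\label{fibres}
There is an absolute constant $\delta$ such that each fibre of $J$
contains at most $\delta$ points of $\pi(Z\cap V)\cap U_0$.
\end{lemma}

\begin{proof}
We work over $\C$. It is enough to show that $J\circ\pi$ is
non-constant on each component $D$ of $Z$ which meets $\pi^{-1}(U_0)$.
Suppose instead that it takes the constant value $j(E)$ on $D$, for an
elliptic curve $E$ over $\C$.

The formulae (\ref{lambdamu}), with $R$ varying on $E$, define a
rational map from the projective line $E/\Aut(E)$ to the fibre of $J$
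over $j(E)$. By Lemma \ref{normalform} and the definition of $U_0$,
this map is a bijection from a dense open subset onto the fibre, so it
is birational. Composing $\pi$ with its inverse gives a non-constant
morphism $f:D\to E/\Aut(E)$. Let $g$ be the function on $E/\Aut(E)$
induced by
$$
1-\lambda=\frac{x(2R)-x(3R)}{x(2R)-x(R)}.
$$
Then $g\circ f=w_1^3$.

In terms of division polynomials,
$x(2R)-x(3R)=\psi_5/(\psi_2\psi_3)^2$. So $1-\lambda$ has a simple zero
at each of the $24$ points of order $5$. The group $\Aut(E)$ has order
at most $6$. It acts freely on these points, since $1-\alpha$ has
degree at most $4$ for each automorphism $\alpha\ne1$. Thus $g$ has at
least four simple zeros. Every ramification index of $f$ above them is
a multiple of $3$, because $g\circ f$ is a cube. As $D$ has genus $1$,
the Riemann--Hurwitz formula gives
$$
0\ge\left(-2+4\cdot\tfrac23\right)\deg f>0,
$$
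which is impossible.
\end{proof}

Take $\delta$ to be a positive integer and put
$$
M=420\cdot12\cdot(\delta+1)!.
$$
By Proposition \ref{remond}, Lemma \ref{rank} and (\ref{fields}), at
most $C_6^{1+|S|}$ points of $X\setminus Z$ are defined over a field in
$\mathcal L$. Let $W\subset U$ be the image under $\pi$ of those which
lie in $V$.

Suppose $(E,P)$ is exceptional. The pairs $(E,12kP)$, for
$1\le k\le\delta+1$, are pairwise non-isomorphic, since the points have
different canonical heights. By Lemma \ref{normalform} they give
$\delta+1$ distinct points in one fibre of $J$. By Lemma \ref{fibres},
there is a $k$ for which the corresponding point $(\lambda,\mu)$ is not
in $\pi(Z\cap V)$. Lemma \ref{powers} shows that this point lifts to
$V(L)$ for some $L\in\mathcal L$. The lift is not in $Z$, so
$(\lambda,\mu)\in W$.

Each point of $W$ determines at most one isomorphism class of pairs
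$(E,R)$ over $K$. For each $k$ there are at most $(12k)^2$ points $P$
with $12kP=R$. Hence the number of exceptional pairs is at most
$$
144(\delta+1)^3\,C_6^{1+|S|}.
$$
This completes the proof of Theorem \ref{main}.
\hfill$\square$

\subsection{Limits of the Method}

Theorem \ref{main} bounds the number of exceptional pairs but does not
find them, because Proposition \ref{remond} gives no bound for heights.
The restriction $\ell\ge3$ is also essential to the argument. For
$\ell=2$, Lemma \ref{local} still holds, but the Fermat curve is a conic
and no finiteness follows. In particular, the results here do not give
an absolute $M$ in (\ref{question}) for arbitrary curves. For those,
Theorem \ref{everycurve}(a) gives an $M$ which depends only on $t(E)$.

\section{Proof of Theorem \ref{everycurve}}\label{seclast}

Let $M=M(3)$ and $C=C(K,3)$ be as in Theorem \ref{main}.

For (a), apply that theorem with the set $S\cup T_3(E)$. If $P$ has
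infinite order and $MP$ is $S$-integral, then $(E,P)$ is exceptional.
An isomorphism class of pairs accounts for at most $|\Aut(E)|\le6$
points of $E(K)$. So there are at most $6C^{1+|S|+t(E)}$ such points
$P$, and hence at most that many points $MP$.

For (b), apply the theorem with the set $T_3(E)$. The pairs
$(E,M^{k-1}P)$, for $k\ge1$, are pairwise non-isomorphic, so at most
$C^{1+t(E)}$ of them are exceptional. For every other $k$, some prime
divides $\B_{M^kP}$ but not $\B_{M^{k-1}P}$. By (\ref{formal}), that
prime divides no $\B_{M^iP}$ with $i<k$. Replacing $C$ by $6C$ gives
both statements.
\hfill$\square$

\end{document}
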